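\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\head}[1]{\par\medskip\noindent\textbf{#1}\ }
\newcommand{\pf}{\par\smallskip\noindent\emph{Proof.}\ }
\newcommand{\epf}{\ \ $\Box$\par\medskip}

\begin{document}
\title{\textbf{On the recovery of dynamically consistent nonlinear evaluations from finitely many prices}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract:}\ \ A dominated dynamically consistent nonlinear evaluation ($\cF$-evaluation) is the solution operator of a backward stochastic differential equation (BSDE), whose generator may depend on time and on the past of a $d$-dimensional Brownian motion in any measurable way. Peng asked how such a pricing mechanism can be found from quoted prices. We prove that an $\cF$-evaluation fitted to the time-zero prices of $N$ sampled claims prices a new claim with an error that tends to zero, uniformly in the true mechanism and in the sampling law on the unit ball of $L^2$. Under Lipschitz domination the optimal error is of order $N^{-1/(d+1)}$ for $d\ge2$, and is $N^{-1/2+o(1)}$ for $d=1$. Under domination by $\mu|y|+\phi(|z|)$, polynomially many quotes suffice if and only if $\phi(x)=O(x\sqrt{\log(1/x)})$ as $x\to0$. Without dynamic consistency, no number of quotes suffices.

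\section{Introduction}
Peng [14] used BSDEs to construct $g$-expectations, which are nonlinear expectations consistent with a Brownian filtration. Coquet et al.\ [5] took this consistency as an axiom and proved a converse: a dominated, translation invariant $\cF$-expectation is a $g$-expectation. Representation theorems for wider classes of $\cF$-expectations are due to Hu et al.\ [9] and Zheng [21], among others.

To model the pricing of contingent claims, Peng [15] introduced $\cF$-evaluations $\cE_{s,t}[\cdot]$. Consider the domination condition
\[
\cE_{s,t}[X]-\cE_{s,t}[X']\le\cE^{\mu,\phi}_{s,t}[X-X'],\tag{1.1}
\]
where $\cE^{\mu,\phi}$ is given by the BSDE with generator $\mu|y|+\phi(|z|)$. Under (1.1), an $\cF$-evaluation is the solution operator of a BSDE with a unique generator $g(\omega,t,y,z)$. This was proved in [15] for $\phi(x)=\mu x$, and by Zheng and Li [22] for a general modulus of continuity $\phi$.

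The purpose of these theorems is to reduce an unknown pricing mechanism to a function $g$, which is then to be found from data. Peng posed this inverse problem in [15, Section 3] and [16, Section 3]. When $g=g(z)$ is deterministic, he read $g(z)$ off the price of the claim $z\cdot B_T$. In general, $g$ is a limit of conditional prices of special short-dated claims (Briand et al.\ [3]; see Shi et al.\ [17] for recent results on the uniqueness of generators). That method needs infinitely many prices, at all dates and in all states. As noted in [16], the problem was left open for an observer who has only the prices quoted by a market. Such an observer sees finitely many numbers and does not choose the claims, while $g$ is an arbitrary function of an infinite-dimensional variable $\omega$.

This paper solves the statistical form of the problem. Suppose that claims $X_1,\dots,X_N,X$ are drawn independently from an unknown law on the unit ball of $L^2(\cF_T)$, and that the prices $\cE_{0,T}[X_i]$ are quoted. Let $e_N$ be the smallest worst-case mean error with which $\cE_{0,T}[X]$ can be predicted. In the Lipschitz case we prove
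\[
cN^{-1/(d+1)}\le e_N\le CN^{-1/(d+1)}\qquad(d\ge2),\tag{1.2}
\]
and $e_N=N^{-1/2+o(1)}$ for $d=1$. Every dominated $\cF$-evaluation that fits the quotes attains the upper bound. The rate (1.2) is the rate of recovery of one deterministic Lipschitz function of $(y,z)$ on a cube. Thus the dependence of $g$ on $(\omega,t)$ does not affect the rate, although no regularity in $(\omega,t)$ is assumed of the generator or of the claims.

For a general modulus, let $L_\phi(\eps)$ be the least $L\ge0$ such that $\phi(x)\le\eps+Lx$ for all $x\ge0$. We show that the number $N_*(\eps)$ of quotes needed for accuracy $\eps$ satisfies
\[
c\Big(\log\frac1\eps+L_\phi(C\eps)^2\Big)\le\log N_*(\eps)\le C\Big(\log\frac1\eps+L_\phi(c\eps)^2\Big).\tag{1.3}
\]
Dynamic consistency is essential here. For static functionals that satisfy (1.1) with $(s,t)=(0,T)$, even monotone and sublinear ones, the optimal error does not tend to zero (Corollary 6.5).

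We now describe the method and its relation to earlier work.
\begin{itemize}
\item[(i)] A usual way to obtain such bounds is to cover the set of nonlinearities by finitely many balls and to use the stability of the equation; see, for example, Taniguchi and Sonoda [19] for parabolic equations. The set of random generators is not totally bounded, so this is not possible here. Instead we fix finitely many generators and claims, and measure the complexity of the resulting solutions separately at each $(\omega,t)$.
\item[(ii)] We use two measures of complexity (Section 3). The first is Shannon's rate--distortion functional, which behaves well under Lipschitz maps. The second is a penalized Gaussian width, which is convex and so behaves well under conditional expectations. Their comparison is a variant of known results: see Asadi et al.\ [1] for chaining of mutual information, Liu [11] for two-sided rate--distortion bounds on Gaussian processes, and Mourtada [13] for the link between Gaussian width and coding. We prove the forms that we need.
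\item[(iii)] The main difficulty is the process $Z$, which is not an average of terminal values. The main new estimate, Theorem 4.1, bounds the complexity of a family of martingale integrands by that of the terminal values, with no regularity assumption and no dependence on the number of claims. We prove it by applying It\^o's formula to a moving proximal map. The static estimates for this map are modelled on those for least squares under a convex constraint (Meyer and Woodroofe [12], Chatterjee [4]).
\item[(iv)] Our constants grow like $e^{CL^2}$ in the Lipschitz constant $L$. This gives the upper bound in (1.3), and a construction with rare events gives the lower bound.
\end{itemize}

The plan is as follows. Section 2 recalls $\cF$-evaluations and defines the entropy of their price vectors. Section 3 introduces and compares the two measures of complexity. Section 4 treats martingale integrands, and Section 5 bounds the entropy of $g$-evaluations. Section 6 contains the main result, Theorem 6.1.

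\section{$\cF$-evaluations and their price vectors}
Let $B$ be a $d$-dimensional Brownian motion on $(\Omega,\cF,P)$ with augmented natural filtration $(\cF_t)$, and fix $T>0$. Expectation under $P$ is written $E$. A \emph{claim} is an element of
\[
\cB=\{X\in L^2(\cF_T):E|X|^2\le1\}.
\]
Fix $\mu>0$ and a continuous, nondecreasing, subadditive function $\phi:\R_+\to\R_+$ with $\phi(0)=0$ and $\phi\not\equiv0$. Since $\phi(x_0)\le\lceil x_0/x\rceil\phi(x)$, we have
\[
\phi(x)\ge\min\Big\{\frac{x}{2x_0},1\Big\}\phi(x_0),\qquad x,x_0>0.\tag{2.1}
\]
In particular $\phi(1)>0$, $\phi$ has linear growth, and $L_\phi(\eps)<\infty$ for all $\eps>0$. Throughout the paper,
\[
\alpha=d+1\ \text{ if }d\ge2,\qquad \alpha\text{ is any fixed number greater than }2\ \text{ if }d=1.
\]
The letters $c,C$ denote positive constants that may change from line to line. Before Section 6 they depend only on $d$, $T$, $\alpha$ and the exponent $p$ of Section 5.

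A \emph{generator} is a real function $g(\omega,t,u)$, where $u=(y,z)\in\R^{1+d}$, that is progressively measurable for each $u$. Let $\cG_{\mu,\phi}$ be the set of generators such that, for all $(\omega,t)$,
\begin{itemize}
\item (A1). $|g(t,y,z)-g(t,y',z')|\le\mu|y-y'|+\phi(|z-z'|)$ for all $y,y',z,z'$;
\item (A2). $g(t,0,0)=0$.
\end{itemize}
For such a $g$ and $X\in L^2(\cF_t)$, the BSDE
\[
Y_s=X+\int_s^tg(r,Y_r,Z_r)dr-\int_s^tZ_rdB_r,\qquad s\in[0,t],
\]
has a unique square integrable solution $U=(Y,Z)$ (see [22, Section 2]). We write $\cE^g_{s,t}[X]=Y_s$, and $\Pi^g(X)=\cE^g_{0,T}[X]$ for the time-zero price.

\head{Definition 2.1} An \emph{$\cF$-evaluation} is a system of monotone maps $\cE_{s,t}:L^2(\cF_t)\to L^2(\cF_s)$, $0\le s\le t\le T$, such that $\cE_{t,t}[X]=X$, $\cE_{r,s}[\cE_{s,t}[X]]=\cE_{r,t}[X]$ for $r\le s\le t$, and $1_A\cE_{s,t}[X]=1_A\cE_{s,t}[1_AX]$ for $A\in\cF_s$. We consider the conditions
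\begin{itemize}
\item (H1). Inequality (1.1) holds for all $s\le t$ and $X,X'\in L^2(\cF_t)$;
\item (H2). $\cE_{s,t}[0]=0$ for all $s\le t$.
\end{itemize}

\head{Theorem 2.2} ([22, Theorem 6.1 and Remark 3.3]; [15, Theorem 3.1] for $\phi(x)=\mu x$.) \textit{The $\cF$-evaluations satisfying (H1) and (H2) are exactly the systems $\cE^g$ with $g\in\cG_{\mu,\phi}$.}

\medskip
Let $\Lip_L$ be the set of $L$-Lipschitz functions on $\R^{1+d}$ that vanish at $0$. For $\cN\subset\Lip_L$, let $\cG(\cN)$ be the set of generators with $g(\omega,t,\cdot)\in\cN$ for all $(\omega,t)$. The next lemma consists of the standard a priori estimate and linearization formula (see El Karoui et al.\ [7, Section 2]). Inequality (2.3) follows from (2.2) by H\"older's inequality.

\head{Lemma 2.3} \textit{Let $L\ge1$, $g\in\cG(\Lip_L)$ and $X\in L^2(\cF_T)$. The solution $U=(Y,Z)$ satisfies}
\[
|Y_0|^2+E\int_0^T|U_t|^2dt\le e^{CL^2}E|X|^2.
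\]
\textit{If $U'=(Y',Z')$ is the square integrable solution with terminal value $X'\in L^2(\cF_T)$ and a square integrable driver $f_t$, then}
\[
Y_0'-Y_0=E\Big[\Gamma_T(X'-X)+\int_0^T\Gamma_t\big(f_t-g(t,U'_t)\big)dt\Big].\tag{2.2}
\]
\textit{Here $d\Gamma_t=\Gamma_t(a_tdt+b_tdB_t)$ and $\Gamma_0=1$, where $|a_t|$ and $|b_t|$ are bounded by the Lipschitz constants of $g$ in $y$ and in $z$, respectively. In particular,}
\[
|Y_0'-Y_0|\le e^{CL^2}\Big\{\big(E|X'-X|^2\big)^{1/2}+\Big(E\int_0^T|f_t-g(t,U_t')|^{4/3}dt\Big)^{3/4}\Big\}.\tag{2.3}
\]

\head{Definition 2.4} Given claims $X_1,\dots,X_N$, the \emph{price vector} of $g$ is $(\Pi^g(X_i))_{i\le N}$. Price vectors are measured in the norm $|x|^2=\frac1N\sum_ix_i^2$. For a set $\cG$ of generators, $\Ent(\cG,\eps)$ is the supremum of $\log|\Theta|$ over all $N$, all $X_1,\dots,X_N\in\cB$, and all finite $\Theta\subset\cG$ whose price vectors are at mutual distances greater than $\eps$.

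\medskip
The price vectors of $\cG$ can therefore be covered by at most $e^{\Ent(\cG,\eps)}$ closed balls of radius $\eps$. If every $g\in\cG$ admits a $\tilde g\in\tilde\cG$ with $\sup_{\cB}|\Pi^g-\Pi^{\tilde g}|\le\eps/3$, then
\[
\Ent(\cG,\eps)\le\Ent(\tilde\cG,\eps/3).\tag{2.4}
\]

\head{Lemma 2.5} \textit{Let $\delta>0$ and $L=1+\mu+L_\phi(\delta)$. For each $g\in\cG_{\mu,\phi}$ there is $\tilde g\in\cG(\Lip_L)$ with $\sup_\cB|\Pi^g-\Pi^{\tilde g}|\le\delta Te^{\mu T}$. Consequently the functions $\Pi^g$, $g\in\cG_{\mu,\phi}$, are uniformly bounded and equicontinuous on $\cB$.}

\pf Put $\underline g(t,y,z)=\inf_{z'\in\mathbf{Q}^d}\{g(t,y,z')+L_\phi(\delta)|z-z'|\}$. Then $g-\delta\le\underline g\le g$, and $\underline g$ is $\mu$-Lipschitz in $y$ and $L_\phi(\delta)$-Lipschitz in $z$. The generator $\tilde g=\underline g-\underline g(\cdot,0,0)$ satisfies $|g-\tilde g|\le\delta$. Apply (2.2) to $\tilde g$ and use $E\Gamma_t\le e^{\mu t}$. The last assertion follows from (2.3), since $\delta$ is arbitrary.\epf

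\section{Two measures of complexity for finite families}
The Brownian motion plays no role in this section. Let $\Theta$ be a finite set and $H$ a finite-dimensional Euclidean space. A \emph{family} is an element $V=(V_\vartheta)_{\vartheta\in\Theta}$ of $H^\Theta$. On an auxiliary probability space, with expectation $\EE$, let $\theta$ be uniform on $\Theta$ and let $\gamma$ be an independent standard Gaussian vector in $H$.

We write $I$ for mutual information and $D(\cdot\|\cdot)$ for relative entropy. We use the chain rule, the data processing inequality and Fano's inequality (see [6]), together with the following facts.
\begin{itemize}
\item (I1). $I(\theta;S,S')\le I(\theta;S)+I(\theta;S')$ if $S,S'$ are conditionally independent given $\theta$.
\item (I2). If $\nu_\vartheta$ is the law of $S$ given $\theta=\vartheta$, then $I(\theta;S)\le\EE D(\nu_\theta\|\nu)$ for every probability measure $\nu$, with equality when $\nu$ is the law of $S$.
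\item (I3). $\int Fd\nu'\le D(\nu'\|\nu)+\log\int e^Fd\nu$ for $F\in L^1(\nu')$ (the Donsker--Varadhan inequality).
\item (I4). $\EE\exp\big(\inf_w\{\Psi(w)+\frac12|\gamma-w|^2\}\big)\le\exp\EE\Psi(\gamma)$ for Lipschitz $\Psi:H\to\R$.
\end{itemize}
The last one is the dual form, due to Bobkov and G\"otze [2], of Talagrand's transportation inequality [18].

\head{Definition 3.1} For a family $V$, set
\[
R(V)=\inf\big\{I(\theta;\hat V)+\EE|V_\theta-\hat V|^2\big\},
\]
where $\hat V$ ranges over square integrable $H$-valued random variables jointly distributed with $\theta$. Call a pair $(v,c)\in H^\Theta\times\R^\Theta$ \emph{admissible} if $\EE\max_\vartheta\big(2\ip\gamma{v_\vartheta}-c_\vartheta\big)\le0$, and set
\[
K(V)=\inf\big\{\EE\big[c_\theta+|V_\theta-v_\theta|^2\big]:(v,c)\text{ admissible}\big\}.
\]

An admissible pair has $c\ge0$. Both $R$ and $K$ lie between $0$ and $\EE|V_\theta|^2$, and both vanish if $V_\vartheta$ does not depend on $\vartheta$. Also $R\le\log|\Theta|$, and $R$ is Borel because it is an infimum of continuous functions. The admissible pairs form a convex set, so $K$ is convex and hence continuous.

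\head{Lemma 3.2} \textit{(i) For families $V$ in $H$ and $V'$ in $H'$, the family $(V,V')$ in $H\oplus H'$ satisfies $R((V,V'))\le R(V)+R(V')$.}

\textit{(ii) $I(\theta;V_\theta+\gamma)\le R(V)$.}

\pf Part (i) follows from (I1). For (ii), take any $\hat V$, with $\gamma$ independent of $(\theta,\hat V)$, and put $S=V_\theta+\gamma$. Then $I(\theta;S)\le I(\theta;\hat V)+I(\theta;S\,|\,\hat V)$. Apply (I2) conditionally on $\hat V$, with $\nu$ the standard Gaussian law centred at $\hat V$. This bounds the last term by $\frac12\EE|V_\theta-\hat V|^2$.\epf

\head{Lemma 3.3} \textit{For every family $V$, we have $K(V)\le13\sum_{j\ge0}2^jR(2^{-j}V)$.}

\pf Fix $n\ge1$. Let $\hat V_0,\dots,\hat V_{n-1}$ be square integrable and conditionally independent given $\theta$, and let $\hat V_n=0$. Put
\[
r_j=I(\theta;\hat V_j)+4^{-j}\EE|V_\theta-\hat V_j|^2 .
\]
For $j<n$ we can make $r_j$ arbitrarily close to $R(2^{-j}V)$. Let $\nu_j$ be the law of $\hat V_j-\hat V_{j+1}$, and $\nu_{j,\vartheta}$ its law given $\theta=\vartheta$. Define
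\begin{gather*}
v_\vartheta=\EE[\hat V_0\,|\,\theta=\vartheta]=\sum_{j<n}\int x\,\nu_{j,\vartheta}(dx),\\
c_\vartheta=\sum_{j<n}2^j\Big(D(\nu_{j,\vartheta}\|\nu_j)+2\cdot4^{-j}\int|x|^2\nu_{j,\vartheta}(dx)\Big).
\end{gather*}
By (I3), for all $w\in H$ and $\vartheta\in\Theta$,
\[
2\ip w{v_\vartheta}-c_\vartheta\le\sum_{j<n}2^j\log\int\exp\big(2^{1-j}\ip wx-2\cdot4^{-j}|x|^2\big)\nu_j(dx).
\]
For $w=\gamma$, each integral on the right has expectation $1$. By Jensen's inequality, $(v,c)$ is admissible. By (I1) and (I2),
\[
\EE c_\theta\le\sum_{j<n}2^j(4r_j+16r_{j+1})\le12\sum_{j\le n}2^jr_j .
\]
Moreover $\EE|V_\theta-v_\theta|^2\le r_0$. Since $2^nr_n=2^{-n}\EE|V_\theta|^2\to0$, the lemma follows.\epf

For the converse inequality and for Section 4 we need a smooth form of admissibility. Call $(\Psi,v,c)$ a \emph{certificate} if $\Psi:H\to\R$ is smooth and convex, has bounded first and second derivatives, and satisfies
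\[
\EE\Psi(2\gamma)\le0,\qquad\ip w{v_\vartheta}\le\Psi(w)+c_\vartheta\quad(w\in H,\ \vartheta\in\Theta).\tag{3.1}
\]
A convex combination of certificates is a certificate. If $(v,c)$ is admissible and $\eta>0$, then
\[
\Psi(w)=\eta\log\EE\exp\big((\ip w{v_\theta}-c_\theta)/\eta\big)\tag{3.2}
\]
makes $(\Psi,v,c+\eta\log|\Theta|)$ a certificate. Given a certificate, define
\[
\Phi(x)=\max_{w\in H}\Big\{\ip wx-\Psi(w)-\frac12|w|^2\Big\},\qquad x\in H.
\]
Let $w(x)$ be the maximizer, and put
\[
\hat v(x)=x-w(x)=\nabla\Psi(w(x)),\qquad J(x)=\nabla w(x)=\big(\Id+\nabla^2\Psi(w(x))\big)^{-1}.
\]
The operator $J(x)$ is symmetric, and $0\le J(x)\le\Id$.

\head{Lemma 3.4} \textit{Let $(\Psi,v,c)$ be a certificate, $\bar c=\EE c_\theta$ and $S=v_\theta+\gamma$. Then}

\textit{(i) $0\le\EE\big[\Phi(S)-\frac12|\gamma|^2\big]\le\bar c$ and $\EE|v_\theta-\hat v(S)|^2\le2\bar c$;}

\textit{(ii) $I(\theta;S)\le\bar c$;}

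\textit{(iii) $\EE\tr(\Id-J(S))\le\bar c$.}

\pf The vector $2\gamma$ has the law of $\gamma$ plus an independent centred vector. Hence $\EE\Psi(\gamma)\le\EE\Psi(2\gamma)\le0$ by Jensen's inequality. We have
\[
\Phi(S)-\frac12|\gamma|^2=\max_w\Big\{\ip w{v_\theta}-\Psi(w)-\frac12|w-\gamma|^2\Big\}.
\]
The choice $w=\gamma$ shows that this has nonnegative expectation. Since $w(S)-\gamma=v_\theta-\hat v(S)$, (3.1) shows that it is at most $c_\theta-\frac12|v_\theta-\hat v(S)|^2$. This proves (i).

Next, $\frac12|x|^2-\Phi(x)=\min_w\{\Psi(w)+\frac12|x-w|^2\}$. So (I4) gives
\[
\zeta:=(2\pi)^{-\dim H/2}\int_He^{-\Phi(x)}dx\le1.
\]
Apply (I2) with $\nu$ proportional to $e^{-\Phi(x)}dx$. We get $I(\theta;S)\le\EE[\Phi(S)-\frac12|\gamma|^2]+\log\zeta\le\bar c$, which is (ii).

For (iii), write $w=w(S)$ and $\hat v=\hat v(S)$. Gaussian integration by parts gives $\EE\tr(\Id-J(S))=\EE\ip\gamma{\hat v}$. By convexity, (3.1) and $w=\gamma+v_\theta-\hat v$,
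\begin{align*}
\Psi(2\gamma)&\ge\Psi(w)+\ip{\hat v}{2\gamma-w}\\
&\ge2\ip\gamma{\hat v}+\ip w{v_\theta-\hat v}-c_\theta\ \ge\ \ip\gamma{\hat v}+\ip\gamma{v_\theta}-c_\theta .
\end{align*}
Taking expectations gives $\EE\ip\gamma{\hat v}\le\bar c$.\epf

\head{Corollary 3.5} \textit{For every family $V$, we have $R(V)\le5K(V)$.}

\pf For a certificate, the choice $\hat V=\hat v(S)$ gives $R(V)\le\bar c+2\EE|V_\theta-v_\theta|^2+4\bar c$. Use (3.2), let $\eta\to0$, and take the infimum over admissible pairs.\epf

\section{Complexity of martingale integrands}
We now apply $R$ and $K$ to families that depend on $(\omega,t)$, separately at each $(\omega,t)$. Fix $0\le a<b\le T$ and put $\tau=b-a$. Let $\xi=(\xi_\vartheta)_{\vartheta\in\Theta}$ with $\xi_\vartheta\in L^2(\cF_b;H)$, and write
\[
\xi_\vartheta=E[\xi_\vartheta|\cF_a]+\sum_{j=1}^d\int_a^bZ^j_{\vartheta,t}dB^j_t.\tag{4.1}
\]
Then $Z_t=(Z_{\vartheta,t})_{\vartheta\in\Theta}$ is a random family in $H^d$.

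\head{Theorem 4.1} \textit{For all $\Theta$, $H$ and $\xi$ as above,}
\[
\frac1\tau E\int_a^b\Big(R(2\sqrt\tau Z_t)-R(\sqrt\tau Z_t)\Big)dt\le(17+4d)\,E[K(\xi)].
\]

The idea is that a noisy observation of the martingale at time $t$ nearly determines its integrand, except in a few directions. In those directions we use a noisy observation of the integrand itself. The noise costs little there, because the directions are few.

\pf \emph{Step I: reduction to finitely many certificates.} Let $(v^k,c^k)_{k\ge1}$ be a dense sequence of admissible pairs, with $(v^1,c^1)=(0,0)$. As $l\to\infty$, the integrable random variables $\min_{k\le l}\EE[c^k_\theta+|\xi_\theta-v^k_\theta|^2]$ decrease to $K(\xi)$. Let $\eps>0$. By dominated convergence and (3.2), there are a partition $A_1,\dots,A_l\in\cF_b$ of $\Omega$ and certificates $(\Psi^k,v^k,c^k)$ such that
\[
\kappa:=\sum_kP(A_k)\,\EE c^k_\theta\qquad\text{and}\qquad\kappa':=E\,\EE\Big|\xi_\theta-\sum_k1_{A_k}v^k_\theta\Big|^2
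\]
satisfy $\kappa+\kappa'\le E[K(\xi)]+\eps$.

For $q\in\R^l$ put $(\Psi^q,v^q,c^q)=\sum_kq_k(\Psi^k,v^k,c^k)$. If $q$ is in the probability simplex, this is a certificate, and we write $\Phi^q,w^q,J^q$ for the associated maps. The process $q_t=(P(A_k|\cF_t))_{k\le l}$ is a continuous martingale in the simplex, say $dq_t=\sum_j\sigma^j_tdB^j_t$. Put $\bar c_t=\EE c^{q_t}_\theta$, so that $E\bar c_t=\kappa$. By It\^o's isometry,
\[
Z^j_{\vartheta,t}=v_\vartheta^{\sigma^j_t}+\tilde Z^j_{\vartheta,t},\qquad\text{where}\quad E\int_a^b\EE|\tilde Z_{\theta,t}|^2dt\le\kappa'.\tag{4.2}
\]

\emph{Step II: It\^o's formula.} Fix $\vartheta\in\Theta$ and $x\in H$, and consider
\[
F(q)=\max_w\Big\{\ip w{v^q_\vartheta+x}-\Psi^q(w)-\frac12|w|^2\Big\}.
\]
The Hessians of the $\Psi^k$ are bounded. So, for $q$ in a neighbourhood of the simplex, the expression in braces is uniformly concave in $w$. By the implicit function theorem, $F$ and the maximizer $w$ are smooth in $q$ there.

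Let $q$ be in the simplex, so that $F(q)=\Phi^q(v^q_\vartheta+x)$. For $\sigma\in\R^l$ put $G=v^\sigma_\vartheta-\nabla\Psi^\sigma(w)$ and $J=J^q(v^q_\vartheta+x)$. Differentiating $w+\nabla\Psi^q(w)=v^q_\vartheta+x$ in the direction $\sigma$ gives $\partial_\sigma w=JG$. Therefore
\[
\partial_\sigma F(q)=\ip w{v^\sigma_\vartheta}-\Psi^\sigma(w),\qquad\partial_\sigma^2F(q)=\ip G{JG}.
\]
Apply It\^o's formula to $F(q_t)$. The stochastic integral has mean zero, because $\nabla F$ is bounded on the simplex. Now substitute $(\vartheta,x)=(\theta,\gamma)$ and take $\EE$. This is allowed since $|F|$ grows at most quadratically in $x$, uniformly on the simplex. With the notation
\[
S_t=v^{q_t}_\theta+\gamma,\qquad J_t=J^{q_t}(S_t),\qquad\beta^j_t=\nabla\Psi^{\sigma^j_t}\big(w^{q_t}(S_t)\big),\qquad G^j_t=v_\theta^{\sigma^j_t}-\beta^j_t,
\]
we obtain
\[
E\int_a^b\EE\sum_j\ip{G^j_t}{J_tG^j_t}dt=2E\,\EE\big[\Phi^{q_b}(S_b)-\Phi^{q_a}(S_a)\big]\le2\kappa.\tag{4.3}
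\]
The inequality uses the upper bound of Lemma 3.4(i) at time $b$ and the lower bound at time $a$.

\emph{Step III: an estimator of the integrand.} Fix $(\omega,t)$. Then $J_t$ and $\beta^j_t$ are deterministic functions of $S_t$. Let $\tilde\gamma$ be a standard Gaussian vector in $H^d$, independent of $(\theta,\gamma)$, and put
\[
\tilde S=\sqrt\tau Z_{\theta,t}+\tilde\gamma,\qquad\hat Z^j=\sqrt\tau J_t\beta^j_t+(\Id-J_t)\tilde S^j .
\]
The vector $\hat Z$ is a function of $(S_t,\tilde S)$. By (I1), Lemma 3.4(ii) and Lemma 3.2(ii),
\[
I(\theta;\hat Z)\le\bar c_t+R(\sqrt\tau Z_t).
\]
By (4.2),
\[
\sqrt\tau Z^j_{\theta,t}-\hat Z^j=\sqrt\tau J_t\big(G^j_t+\tilde Z^j_{\theta,t}\big)-(\Id-J_t)\tilde\gamma^j .
\]
The two terms on the right are orthogonal in mean square. Since $0\le J_t\le\Id$, Lemma 3.4(iii) gives
\[
\EE|\sqrt\tau Z_{\theta,t}-\hat Z|^2\le2\tau\,\EE\sum_j\ip{G^j_t}{J_tG^j_t}+2\tau\,\EE|\tilde Z_{\theta,t}|^2+d\,\bar c_t .
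\]
By definition, $R(2\sqrt\tau Z_t)\le I(\theta;\hat Z)+4\EE|\sqrt\tau Z_{\theta,t}-\hat Z|^2$. Averaging over $(\omega,t)$ and using (4.2) and (4.3), we bound the left side of the theorem by
\[
\kappa+4(4\kappa+2\kappa'+d\kappa)\le(17+4d)(\kappa+\kappa').
\]
Let $\eps\to0$.\epf

Fix $r\in(1,2)$. For a square integrable random family $V$, set
\[
[V]=\sup_{\lambda>0}\lambda^{-r}E[R(\lambda V)],\qquad[V]_K=\sup_{\lambda>0}\lambda^{-r}E[K(\lambda V)].
\]
For a square integrable family of processes on $[a,b]$ we use the same notation, with $E$ replaced by $\frac1\tau E\int_a^b\cdot\,dt$. We have $[\lambda V]=\lambda^r[V]$ for $\lambda>0$, and likewise for $[V]_K$. Also $[V]<\infty$, because $R(\lambda V)\le\min\{\log|\Theta|,\lambda^2\EE|V_\theta|^2\}$.

\head{Corollary 4.2} \textit{We have}
\[
\frac15[V]\le[V]_K\le\frac{13}{1-2^{1-r}}[V],\tag{4.4}
\]
\textit{and, in the setting of (4.1),}
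\[
\tau^{r/2}[Z]\le(17+4d)[\xi]_K.\tag{4.5}
\]

\pf Corollary 3.5 and Lemma 3.3 give (4.4). For (4.5), apply Theorem 4.1 to $2^{-j}\lambda\xi$ and sum over $j\ge1$. The left sides telescope to $\frac1\tau E\int_a^bR(\lambda\sqrt\tau Z_t)dt$, since $R(2^{-j}V)\le4^{-j}\EE|V_\theta|^2$. The right sides add up to at most $(17+4d)\lambda^r[\xi]_K$, since $\sum_{j\ge1}2^{-jr}\le1$.\epf

\section{Entropy of $g$-evaluations}
For functions on $\R^{1+d}$ we use the norm $\|\psi\|_*=\sup_u|\psi(u)|/(1+|u|)$. The next theorem shows that an entropy bound with exponent $p>2$ passes from a set $\cN$ of deterministic functions to the prices of all random generators with values in $\cN$.

\head{Theorem 5.1} \textit{Let $p>2$, $A>0$, $L\ge1$ and $\cN\subset\Lip_L$. Suppose that, for every $\eta>0$, the set $\cN$ has an $\eta$-dense subset for $\|\cdot\|_*$ with at most $\exp(A\eta^{-p})$ elements. Then}
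\[
\Ent(\cG(\cN),\eps)\le2+e^{CL^2}A\,\eps^{-p},\qquad\eps>0.
\]

\pf Fix claims $X_1,\dots,X_N$ and finitely many generators $g_\vartheta\in\cG(\cN)$, $\vartheta\in\Theta$, whose price vectors are at mutual distances greater than $\eps$. Let $H$ be $\R^N$ with the norm of Definition 2.4. Let $U^i_\vartheta=(Y^i_\vartheta,Z^i_\vartheta)$ solve the BSDE with generator $g_\vartheta$ and terminal value $X_i$, and put $f^i_{\vartheta,t}=g_\vartheta(t,U^i_{\vartheta,t})$. Regarding $i$ as the coordinate in $H$, we obtain random families $Y_t,f_t$ in $H$, $Z_t$ in $H^d$ and $U_t$ in $H^{1+d}$. We take
\[
r=\frac{2p}{p+2}\in(1,2),\qquad A'=A^{2/(p+2)},
\]
and work first on an interval $[a,b]$ of length $\tau\le1$.

\emph{Step I: the driver.} Fix $(\omega,t)$ and $\lambda,\eta>0$. For each $\vartheta$, choose $\psi_\vartheta$ in the $\eta$-dense subset with $\|g_\vartheta(\omega,t,\cdot)-\psi_\vartheta\|_*\le\eta$. Given $\hat U$ with values in $H^{1+d}$, put $\hat f^i=\psi_\theta(\hat U^i)$. Then
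\begin{gather*}
I(\theta;\hat f)\le I(\theta;\hat U)+A\eta^{-p},\\
|f_{\theta,t}-\hat f|^2\le4\eta^2(1+|U_{\theta,t}|^2)+2L^2|U_{\theta,t}-\hat U|^2 .
\end{gather*}
Take $\eta=(A/\lambda^2)^{1/(p+2)}$, so that $A\eta^{-p}=\lambda^2\eta^2=A'\lambda^r$. The infimum over $\hat U$ gives
\[
R(\lambda f_t)\le R(\sqrt2L\lambda U_t)+5A'\lambda^r\big(1+\EE|U_{\theta,t}|^2\big).
\]
We average over $(\omega,t)$ and use Lemma 3.2(i) and Lemma 2.3. This yields
\[
[f]\le2L^r\big([Y]+[Z]\big)+\tau^{-1}e^{CL^2}A'.\tag{5.1}
\]

\emph{Step II: the solution.} For $t\in[a,b]$ put $\xi_t=Y_b+\int_t^bf_sds$. Then $Y_t=E[\xi_t|\cF_t]$, and $Z$ is the integrand of $\xi_a$ in the sense of (4.1). Since $K$ is convex and nonnegative, with $K(0)=0$,
\[
K(\lambda\xi_t)\le\frac12K(2\lambda Y_b)+\frac1{2\tau}\int_a^bK(2\lambda\tau f_s)ds .
\]
Together with the conditional Jensen inequality, this gives
\[
[Y_t]_K\le[\xi_t]_K\le2\big([Y_b]_K+\tau^r[f]_K\big),\qquad t\in[a,b].
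\]
By Corollary 4.2, there is $C_1\ge1$, depending only on $p$ and $d$, such that
\[
[Y_a]+[Y]+\tau^{r/2}[Z]\le C_1\big([Y_b]+\tau^r[f]\big).\tag{5.2}
\]
Multiply (5.1) by $\tau^r$ and use (5.2) and $\tau\le1$:
\[
\tau^r[f]\le2C_1(L^2\tau)^{r/2}\big([Y_b]+\tau^r[f]\big)+e^{CL^2}A'.
\]
Divide $[0,T]$ into at most $CL^2$ intervals of length $\tau\le1$ with $2C_1(L^2\tau)^{r/2}\le\frac12$. On each of them $[f]$ is finite, so $\tau^r[f]\le[Y_b]+2e^{CL^2}A'$. Then (5.2) gives $[Y_a]\le2C_1[Y_b]+e^{CL^2}A'$.

The terminal value $Y_T=(X_i)_{i\le N}$ does not depend on $\vartheta$, so $[Y_T]=0$. Iterating over the intervals, we find
\[
[Y_0]\le e^{CL^2}A'.\tag{5.3}
\]

\emph{Step III: counting.} The family $Y_0$ is deterministic and consists of the price vectors. Put $h=\log|\Theta|$; we may assume $h\ge2$. Given any $\hat V$, estimate $\theta$ by the index of a price vector nearest to $\hat V$. This estimate is wrong with probability at most $4\eps^{-2}\EE|Y_{\theta,0}-\hat V|^2$. Fano's inequality gives
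\[
h\le\log2+I(\theta;\hat V)+4h\eps^{-2}\EE|Y_{\theta,0}-\hat V|^2 .
\]
Hence $h/2\le R(\lambda Y_0)$ for $\lambda=2\sqrt h/\eps$. By (5.3), $h^{1-r/2}\le e^{CL^2}A'\eps^{-r}$. Since $1-r/2=2/(p+2)$, we conclude that $h\le e^{CL^2}A\eps^{-p}$.\epf

The set $\Lip_L$ itself is not totally bounded for $\|\cdot\|_*$. We therefore replace it by a finite set, using the fact that (2.3) tolerates large errors at large $|u|$. The splitting into dyadic shells is familiar from the study of empirical measures (see Fournier and Guillin [8]).

\head{Lemma 5.2} \textit{Let $2<p<\alpha$ and $0<\delta\le1$. There is a finite set $\cN_\delta\subset\Lip_{15}$ that satisfies the hypothesis of Theorem 5.1 with $A=C\delta^{p-\alpha}$ and has the following property: for every $g\in\cG(\Lip_1)$ there is $\tilde g\in\cG(\cN_\delta)$ with}
\[
|g(t,u)-\tilde g(t,u)|\le9\delta(1+|u|)^{3/2}.\tag{5.4}
\]

\pf For $j\ge0$ let $O_j=\{u:2^{j-1}\le1+|u|\le2^{j+1}\}$. Each point lies in at most three of these sets. Let $\mathcal L_j$ be the set of functions in $\Lip_5$ that vanish outside $O_j$. Call a set $s$-separated if its mutual uniform distances are greater than $s$. Then, for all $s>0$,
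\[
\text{a $2^js$-separated subset of $\mathcal L_j$ has at most $\exp(Cs^{-\alpha})$ elements.}\tag{5.5}
\]
For $s\le20$ this follows by scaling from the bound $\exp(Cs^{-(d+1)})$ of Kolmogorov and Tikhomirov [10] for bounded Lipschitz functions on a cube in $\R^{1+d}$. For $s>20$ such a subset has at most one element.

Let $\cN^j$ be a maximal $2^{3j/2}\delta$-separated subset of $\mathcal L_j$ containing $0$. It equals $\{0\}$ for large $j$. Let $\cN_\delta$ be the set of sums $\sum_j\psi_j$ with $\psi_j\in\cN^j$. It is a finite subset of $\Lip_{15}$.

Given $\eta>0$, choose a maximal $2^j\eta/6$-separated subset of each $\cN^j$. Since $2^j\le2(1+|u|)$ on $O_j$, the sums of elements of these subsets are $\eta$-dense in $\cN_\delta$ for $\|\cdot\|_*$. By (5.5), the logarithm of their number is at most
\[
C\sum_{j\ge0}\max\{\eta,2^{j/2}\delta\}^{-\alpha}\le C\eta^{-p}\sum_{j\ge0}(2^{j/2}\delta)^{p-\alpha}\le C\delta^{p-\alpha}\eta^{-p}.
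\]

Finally, let $(\chi_j)$ be the partition of unity formed by the piecewise linear hat functions of $1+|u|$ with nodes $2^j$. Then $\chi_j$ vanishes outside $O_j$ and is $2^{1-j}$-Lipschitz, so $\chi_jg(\omega,t,\cdot)\in\mathcal L_j$. Replace this function by the first nearest element in a fixed enumeration of $\cN^j$, and sum over $j$. The result $\tilde g$ is progressively measurable and satisfies (5.4).\epf

\head{Theorem 5.3} \textit{For $L\ge1$ and $0<\eps\le1$, we have $\Ent(\cG(\Lip_L),\eps)\le e^{CL^2}\eps^{-\alpha}$.}

\pf Take $p=(2+\alpha)/2$. For $g\in\cG(\Lip_L)$, apply Lemma 5.2 to $g/L$ and multiply by $L$. We obtain $\tilde g\in\cG(L\cN_\delta)$ with $|g-\tilde g|\le9L\delta(1+|u|)^{3/2}$. Let $U$ be the solution for $g$ and a claim $X$. By (2.3), applied to $\tilde g$, and the a priori estimate for $U$,
\[
|\Pi^g(X)-\Pi^{\tilde g}(X)|\le e^{CL^2}\delta\Big(E\int_0^T(1+|U_t|)^2dt\Big)^{3/4}\le e^{C_2L^2}\delta
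\]
for a constant $C_2$. Choose $\delta=e^{-C_2L^2}\eps/3$. The set $L\cN_\delta\subset\Lip_{15L}$ satisfies the hypothesis of Theorem 5.1 with $A=CL^p\delta^{p-\alpha}$. By (2.4),
\[
\Ent(\cG(\Lip_L),\eps)\le2+e^{CL^2}\delta^{p-\alpha}\eps^{-p}\le e^{CL^2}\eps^{-\alpha}.
\]
This is the required bound.\epf

\section{Recovery of $\cF$-evaluations from prices}
From now on, constants may also depend on $\mu$ and $\phi$, and $\Ent(\eps)$ stands for $\Ent(\cG_{\mu,\phi},\eps)$. Let $\pi$ be a Borel probability measure on the separable metric space $\cB$. Let $X_1,\dots,X_N,X$ be independent random claims with law $\pi$, and let $\EE$ now denote expectation over this sampling. Define
\[
e_N=\inf_F\ \sup_{\pi,\,\cE}\ \EE\Big|F\big(X_1,\cE_{0,T}[X_1],\dots,X_N,\cE_{0,T}[X_N];X\big)-\cE_{0,T}[X]\Big|.
\]
Here $F$ ranges over all real Borel functions, and $\cE$ over all $\cF$-evaluations satisfying (H1) and (H2). Put $N_*(\eps)=\inf\{N\ge1:e_N\le\eps\}$. We can now state the main result.

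\head{Theorem 6.1} \textit{(i) Let $\phi(x)=\mu x$. For all $N\ge1$ and all small $\eps>0$,}
\[
cN^{-1/(d+1)}\le e_N\le CN^{-1/\alpha},\qquad c\,\eps^{-(d+1)}\le\Ent(\eps)\le C\eps^{-\alpha}.
\]
\textit{In particular, for $d\ge2$ the exact orders are $N^{-1/(d+1)}$ and $\eps^{-(d+1)}$.}

\textit{(ii) For every $\phi$, we have $e_N\to0$, and (1.3) holds for all small $\eps>0$.}

\textit{(iii) $N_*(\eps)$ is bounded by a power of $1/\eps$ as $\eps\to0$ if and only if $\phi(x)=O\big(x\sqrt{\log(1/x)}\big)$ as $x\to0$.}

\pf We begin with the upper bounds. By Lemma 2.5, (2.4) and Theorem 5.3,
\[
\Ent(\eps)\le C\exp\big(CL_\phi(c\eps)^2\big)\,\eps^{-\alpha},\qquad0<\eps\le1.\tag{6.1}
\]
If $\phi(x)=\mu x$, then $L_\phi\le\mu$ and the exponential factor is bounded. By Lemma 2.5, we can fix $b_0\ge1$ with $|\Pi^g|\le b_0$ on $\cB$ for all $g\in\cG_{\mu,\phi}$. The following proposition applies to arbitrary quotes. They may be noisy, and they need not come from an $\cF$-evaluation.

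\head{Proposition 6.2} \textit{Let $(X_i,Q_i)$, $i\le N$, be independent copies of a random element $(X,Q)$ of $\cB\times[-b_0,b_0]$. Then}
\[
\EE\sup_{g\in\cG_{\mu,\phi}}\Big|\frac1N\sum_{i=1}^N|\Pi^g(X_i)-Q_i|-\EE|\Pi^g(X)-Q|\Big|\le\Delta_N,
\]
\textit{where}
\[
\Delta_N=C\inf_{0<\delta\le1}\Big\{\delta+\frac1{\sqrt N}\int_\delta^{2b_0}\sqrt{1+\Ent(s)}\,ds\Big\}.
\]

\pf By Lemma 2.5, there is a countable set $\cG_0\subset\cG_{\mu,\phi}$ such that every $\Pi^g$ is a pointwise limit of a sequence $\Pi^{g_n}$ with $g_n\in\cG_0$. So the supremum may be taken over $\cG_0$. The functions $(X,Q)\mapsto|\Pi^g(X)-Q|$ take values in $[0,2b_0]$. In every empirical $L^2$ norm they can be covered by at most $e^{\Ent(s)}$ balls of radius $s$. For a class with these two properties, the assertion is the symmetrization inequality followed by Dudley's entropy bound, with the chaining stopped at scale $\delta$ (see [20, Chapters 4 and 5]).\epf

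Let $Q_i=\cE_{0,T}[X_i]$. By Theorem 2.2, some $g\in\cG_0$ satisfies $\frac1N\sum_i|\Pi^g(X_i)-Q_i|\le1/N$. Predict the price of $X$ by $\Pi^g(X)$, using the first such $g$. Proposition 6.2 gives $e_N\le\Delta_N+1/N$. In case (i), the choice $\delta=N^{-1/\alpha}$ and (6.1) give $\Delta_N\le CN^{-1/\alpha}$. In general,
\[
\Delta_N\le C\Big(\delta+\sqrt{(1+\Ent(\delta))/N}\Big),\qquad0<\delta\le1.
\]
Hence $e_N\to0$, and $\delta=c\eps$ gives the upper bound in (1.3).

We turn to the lower bounds. Call claims $X_1,\dots,X_m$ \emph{$\eps$-free} if there is $x\in\R^m$ such that every vector $x+\eps\sigma$, $\sigma\in\{-1,1\}^m$, is the price vector of some $g\in\cG_{\mu,\phi}$. If such claims exist, then
\[
e_N\ge\eps/2\ \text{ for }N\le m/2,\qquad\Ent(\eps)\ge m/8.\tag{6.2}
\]
Indeed, let $\pi$ be uniform on these claims and let $\sigma$ be uniform on $\{-1,1\}^m$. With probability at least $1/2$, the new claim has not been quoted. In that case, given the data, its price takes two values $2\eps$ apart with equal probability. This proves the first bound. By Hoeffding's inequality, a Hamming ball of radius $m/4$ contains a proportion at most $e^{-m/8}$ of $\{-1,1\}^m$. So there are at least $e^{m/8}$ sign vectors at mutual Hamming distances greater than $m/4$, which proves the second bound.

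\head{Proposition 6.3} \textit{For all small $\delta>0$, there are at least $c\,\delta^{-(d+1)}$ claims that are $c\delta$-free.}

\pf Let $u_i=(y_i,z_i)$, $i\le m$, be the nonzero points of $2\delta\mathbf Z^{1+d}$ with $|u_i|^2\le1/(1+T)$. Then $m\ge c\delta^{-(d+1)}$, and $X_i=y_i+z_i\cdot B_T$ belongs to $\cB$. For $\sigma\in[-1,1]^m$ and $\ell>0$, put
\[
\psi_\sigma(u)=\sum_i\sigma_i(\delta-|u-u_i|)^+,\qquad g_\sigma(t,y,z)=\ell\,1_{\{|B_t|\le1\}}\,\psi_\sigma(y-z\cdot B_t,z).
\]
We have $\psi_\sigma\in\Lip_1$ and $|\psi_\sigma|\le\delta\le1$. So $g_\sigma$ is bounded by $\ell\delta$, and is $\ell$-Lipschitz in $y$ and $2\ell$-Lipschitz in $z$. By (2.1) with $x_0=1$, it belongs to $\cG_{\mu,\phi}$ when $\ell\le\min\{\mu,\phi(1)/4\}$.

Let $(Y,Z)$ be the solution for $g_\sigma$ and $X_i$. The bound on $g_\sigma$ gives
\[
|Y_t-y_i-z_i\cdot B_t|\le\ell\delta T,\qquad E\int_0^T|Z_t-z_i|^2dt\le(\ell\delta T)^2 .
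\]
Also $g_\sigma(t,y_i+z_i\cdot B_t,z_i)=\sigma_i\ell\delta1_{\{|B_t|\le1\}}$. Put $\kappa=\int_0^TP(|B_t|\le1)dt$. Since $Y_0=y_i+E\int_0^Tg_\sigma(t,Y_t,Z_t)dt$, we get
\[
|\Pi^{g_\sigma}(X_i)-y_i-\sigma_i\ell\delta\kappa|\le\ell^2\delta(T^2+2T^{3/2})\le\ell\delta\kappa/2,
\]
once $\ell$ is fixed small enough, independently of $\delta$.

The map $M(\sigma)=\big((\Pi^{g_\sigma}(X_i)-y_i)/(\ell\delta\kappa)\big)_{i\le m}$ is continuous by (2.3). We have just shown that $M(\sigma)-\sigma\in[-\frac12,\frac12]^m$. For $w\in[-\frac12,\frac12]^m$, the map $\sigma\mapsto w+\sigma-M(\sigma)$ therefore sends $[-1,1]^m$ into itself. Brouwer's theorem gives a $\sigma$ with $M(\sigma)=w$. So the claims are $\ell\delta\kappa/2$-free.\epf

\head{Proposition 6.4} \textit{If $\delta>0$ is small enough and $L_\phi(\delta)\ge C$, then there are at least $\exp(cL_\phi(\delta)^2)$ claims that are $c\delta$-free.}

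\pf Put $k=L_\phi(\delta)/4$ and $t_0=T/2$. There is $x_0>0$ with $\phi(x_0)\ge\delta+2kx_0$. By (2.1), $\phi(x)\ge\min\{kx,\delta\}$ for all $x$. Hence $g^0(z)=\min\{k|z|,\delta\}$ belongs to $\cG_{\mu,\phi}$. Write $\rho=\cE^{g^0}_{0,t_0}$.

Let $m=\lfloor\exp(k^2t_0/100)\rfloor$. Choose orthogonal functions $h_1,\dots,h_m$ on $[0,t_0]$ with values $\pm1$, and put $W^i_t=\int_0^th_i(s)dB^1_s$. Each $W^i$ is a Brownian motion, and the variables $W^i_{t_0}$ are independent. Define
\begin{gather*}
\psi(x)=\min\{(x-0.9kt_0)^+,\,0.1kt_0\},\qquad\xi_i=\frac\delta k\psi(W^i_{t_0}),\\
A_i=\{W^i_{t_0}>0.9kt_0\},\qquad A_i'=A_i\setminus\bigcup_{j\ne i}A_j,\qquad X_i=\xi_i1_{A_i'} .
\end{gather*}
Since $0\le X_i\le\xi_i\le\delta t_0/10$, the $X_i$ are claims for small $\delta$. For $\sigma\in[0,1]^m$, let
\[
g_\sigma(t,y,z)=g^0(z)1_{\{t\le t_0\}}-\mu y\,1_{\{t>t_0\}}\sum_j\sigma_j1_{A_j'} .
\]
The sets $A_j'$ are disjoint and belong to $\cF_{t_0}$. Hence $g_\sigma\in\cG_{\mu,\phi}$, and
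\[
\Pi^{g_\sigma}(X_i)=\rho\big(e^{-\mu t_0\sigma_i}X_i\big).\tag{6.3}
\]
This is a continuous function of $\sigma_i$ alone. It remains to show that its values at $0$ and $1$ differ by at least $c\delta$.

For $0\le\lambda\le1$, put $v(t,x)=\frac{\lambda\delta}kE\psi\big(x+k(t_0-t)+B^1_{t_0-t}\big)$. Then $v_t+\frac12v_{xx}+kv_x=0$ and $0\le kv_x\le\delta$. By It\^o's formula, $Y_t=v(t,W^i_t)$ solves the BSDE with generator $g^0$ and terminal value $\lambda\xi_i$. Thus
\[
\rho(\lambda\xi_i)=\lambda a_0,\qquad a_0=\frac\delta kE\psi(kt_0+B^1_{t_0})\ge\frac{\delta t_0}{20}.
\]
By monotonicity, the value of (6.3) at $\sigma_i=1$ is at most $e^{-\mu t_0}a_0$.

By independence and the Gaussian tail bound,
\[
P(A_i\setminus A_i')\le m\,e^{-0.81k^2t_0}\le e^{-0.8k^2t_0}.
\]
In (2.2) for $g^0$, the process $\Gamma$ is a stochastic exponential with integrand bounded by $k$. So $\|\Gamma_{t_0}\|_{L^{5/4}}\le e^{k^2t_0/8}$, and H\"older's inequality gives
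\[
\rho(\xi_i)-\rho(X_i)\le\frac{\delta t_0}{10}\,e^{k^2t_0/8}\,e^{-0.16k^2t_0}\le2a_0e^{-0.035k^2t_0}.
\]
For large $k$, the value of (6.3) at $\sigma_i=0$ therefore exceeds the value at $\sigma_i=1$ by at least $a_0(1-e^{-\mu t_0})/2\ge c\delta$.\epf

We now finish the proof of Theorem 6.1. Proposition 6.3 and (6.2) give the lower bounds in (i). They also give $\log N_*(\eps)\ge c\log(1/\eps)$ for every $\phi$. Proposition 6.4 and (6.2) give $\log N_*(\eps)\ge cL_\phi(C\eps)^2$ when $L_\phi(C\eps)$ exceeds a fixed constant. Otherwise this bound follows from the previous one for small $\eps$. This proves (ii).

By (1.3), $N_*$ has polynomial growth if and only if $L_\phi(\eps)=O(\sqrt{\log(1/\eps)})$. If this holds, then $\phi(x)\le x+L_\phi(x)x=O(x\sqrt{\log(1/x)})$. Conversely, suppose that $\phi(x)=O(x\sqrt{\log(1/x)})$. For small $\eps$ we have $\phi(\eps^2)\le\eps$, and so, by (2.1),
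\[
L_\phi(\eps)\le\sup_{x\ge\eps^2}\frac{\phi(x)}x\le\frac{2\phi(\eps^2)}{\eps^2}=O\big(\sqrt{\log(1/\eps)}\big).
\]
This proves (iii).\epf

Peng [16] tested the domination inequality on market quotes, as evidence that they come from a $g$-evaluation. The following corollary shows that, at a single date, domination alone is much weaker than domination together with dynamic consistency. Let $\mathcal S$ be the set of monotone, sublinear, translation invariant functionals $\rho$ on $L^2(\cF_T)$ such that $\rho(X)-\rho(X')\le\Pi^{\mu|z|}(X-X')$ for all $X,X'$.

\head{Corollary 6.5} \textit{(i) If $\cE_{0,T}$ ranges over $\mathcal S$ in the definition of $e_N$, then the resulting error is at least $\mu\sqrt T/4$ for every $N$.}

\textit{(ii) For every $m$, there are claims $X_1,\dots,X_m$ such that every vector in $\{0,\mu\sqrt T\}^m$ is the price vector of some $\rho\in\mathcal S$. For any $\mu'$ and $\phi'$ as in Section 2, all but a proportion $C'e^{-m/8}$ of these vectors are at distance greater than $\mu\sqrt T/8$ from every price vector of $\cG_{\mu',\phi'}$. Here $C'$ does not depend on $m$.}

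\pf Choose orthogonal functions $h_1,\dots,h_m$ on $[0,T]$ with values $\pm1$, and put $X_i=T^{-1/2}\int_0^Th_i\,dB^1$. For $\sigma\in\{0,1\}^m$, let $P_j$ be the Girsanov measure under which $B^1$ has drift $\sigma_j\mu h_j$. The functional $\rho=\max_jE_{P_j}$ belongs to $\mathcal S$ by the comparison theorem, and $\rho(X_i)=\sigma_i\mu\sqrt T$. As $m$ is arbitrary, (i) follows from the proof of (6.2).

By (6.1), the price vectors of $\cG_{\mu',\phi'}$ are covered by $C'$ balls of radius $\mu\sqrt T/8$. Double the radii. Two points of $\{0,\mu\sqrt T\}^m$ in the same doubled ball differ in at most $m/4$ coordinates. So each doubled ball contains a proportion at most $e^{-m/8}$ of these points, which proves (ii).\epf

\head{Remark 6.6}
\begin{itemize}
\item[(i)] Proposition 6.2 is uniform in $g$. Every $\cF$-evaluation that satisfies (H1) and (H2) and reproduces the quotes therefore attains the upper bounds of Theorem 6.1. For arbitrary quotes in $[-b_0,b_0]$, the best in-sample error estimates $\inf_g\EE|\Pi^g(X)-Q|$ with mean error at most $\Delta_N$. This gives a test of whether the quotes are close to those of a dominated $\cF$-evaluation.
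\item[(ii)] For $\phi(x)=x^\beta$ with $0<\beta<1$, the quantity $L_\phi(\eps)$ is of order $\eps^{1-1/\beta}$. So $\log N_*(\eps)$ is of exact order $\eps^{-2(1-\beta)/\beta}$. The H\"older classes of [22] need exponentially many quotes, while the Lipschitz class of [15] needs polynomially many.
\item[(iii)] The entropy bounds also hold for claims with different maturities $t_i\le T$. In the proof of Theorem 5.1, multiply $f^i$ and $\hat f^i$ by $1_{\{t\le t_i\}}$. If only generators independent of $y$ are allowed and $d\ge3$, then Theorem 6.1(i) holds with $d$ in place of $d+1$ and $\alpha$. To see this, carry out Lemma 5.2 and Proposition 6.3 on $\R^d$.
\item[(iv)] What we recover is the price functional under the sampling law. The generator itself is not determined by $\cE_{0,T}$: deterministic generators $a(t)y$ with the same value of $\int_0^Ta(t)dt$ give the same prices. We make no claim about the cost of computing a fit. For $d=1$ we determine the exponent of $e_N$, but not its exact order.
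\end{itemize}

\end{document}
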